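\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\Hp}{\mathrm{H}_{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\mes}{mes}

\title[Limit measures for the Helmholtz equation without parametrices]
{Limit measures for the non-trapping Helmholtz equation: a proof without parametrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Helmholtz equation, semiclassical measure, Egorov's theorem}

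\begin{document}

\begin{abstract}
We give a short proof of Bony's theorem on the semiclassical measure of the
Helmholtz equation with a source concentrating at a point. The hypotheses are
the original ones: the potential is smooth, long range and non-trapping, and
the rays which return to the source have measure zero. The measure is obtained
from Egorov's theorem, a change of scale and dominated convergence, without
any WKB construction. The only result taken from scattering theory is the
$\CO(h^{-1})$ bound on the resolvent.
\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the behaviour as $h\to0$ of the outgoing solution of
\[
\Big(-\frac{h^2}{2}\Delta+V(x)-E\Big)u_h=h^{-n/2}S\Big(\frac xh\Big),
\qquad x\in\R^n,\quad n\ge1 .
\]
The source has the size of one wavelength, and $E$ approaches a non-trapping
energy $E_0>0$ from the closed upper half-plane. The problem is to find the
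limit of $h\la\Op(q)u_h,u_h\ra$ for $q\in C_0^\infty(\R^{2n})$. Geometrical
optics predicts that it is given by a measure which is emitted at $x=0$ with
density proportional to $|\widehat S(\xi)|^2$ and is then transported by the
classical flow.

The question goes back to Benamou, Castella, Katsaounis and Perthame
\cite{BCKP}. Sources carried by affine subspaces were studied in
\cite{CPR,WZ}, and Wang \cite{Wa} treated $C^2$ potentials under a virial
condition, which prevents any ray from returning to the source. Castella
\cite{Ca} allowed some returning rays in his study of the weak limit of the
rescaled solution. Bony \cite{Bo} proved the prediction for smooth
non-trapping potentials whenever the returning rays have measure zero, and
showed that the limit may fail to exist otherwise. Royer \cite{Ro1,Ro2,Ro3}
extended his method to variable absorption and to sources on submanifolds.

The proofs of Bony and Royer first describe $u_h$. Near the source they use a
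WKB approximation, a dyadic decomposition and stationary phase. Fourier
integral operators then propagate the resulting Lagrangian distribution, and
the intersections of its sheets have to be analysed and cut out. Large times
are controlled by microlocal resolvent estimates which rest on the
Isozaki--Kitada parametrix \cite{RT2}.

We prove Bony's theorem without any of these steps. As in \cite{RT2,Ca,Bo},
the resolvent is written as a time integral of the propagator. We then expand
the quadratic form as a double integral and write the difference of the two
times as $hs$. For fixed $s$, the integrand converges to an explicit constant
coefficient expression. If no ray returns, it is also $\CO(\la s\ra^{-2})$, by
Egorov's theorem with $1/s$ in the role of Planck's constant. Dominated
convergence then gives the measure. The returning rays are removed beforehand
from $\widehat S$, at a cost which is controlled by the same computation on a
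short time interval. One commutator identity disposes of large times.

These devices come from other problems. The rescaling $h\mapsto h/t$, combined
with the freezing of coefficients, is Ivrii's way of avoiding parametrices in
spectral asymptotics \cite[Section 2.1]{Iv}. Treating a small set of returning
directions by a short time estimate is familiar from Duistermaat--Guillemin
\cite{DG} and Sogge--Zelditch \cite{SZ}; see \cite{Ve} for a recent use of the
same geometric condition for point scatterers. The commutator argument is a
radial point estimate in the manner of Melrose \cite{Me} and Vasy--Zworski
\cite{VZ}, and other proofs of microlocal resolvent estimates are given in
\cite{Wa,Na}. Computing the measure of the time-truncated solution first, and
formula \eqref{mu}, both appear in \cite{Ro1}. Our contribution is the direct
evaluation of the quadratic form in Sections \ref{s:small}--\ref{s:conv}.

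We end with notation and the standard facts that we need. The scalar product
of $L^2(\R^n)$ is linear in its first argument, and $\CO(\cdot)$ refers to the
$L^2$ norm or to the corresponding operator norm. We put $D=-i\nabla$,
\[
\widehat F(\xi)=\int e^{-ix\cdot\xi}F(x)\,dx,\qquad F_h(x)=h^{-n/2}F(x/h),
\]
and, for $0<h\le1$, we write $\Op=\Op_h$ for the Weyl quantization
\[
\Op_h(a)f(x)=\frac1{(2\pi h)^n}\iint e^{i(x-y)\cdot\xi/h}
a\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi .
\]
Let $C_b^\infty$ be the space of functions which are bounded with all their
derivatives. Let $A_m$ be the space of symbols such that
$\partial_x^\alpha\partial_\xi^\beta a=\CO(\la x\ra^{m-|\alpha|}\la\xi\ra^{-L})$
for all $\alpha,\beta,L$. We write $\Psi_m$ for any operator $\Op(r)$ with $r$
bounded in $A_m$. The following facts hold uniformly in $h$ and on bounded
sets of symbols (see \cite[Chapter 4]{Zw} and \cite[Sections 18.5--18.6]{Ho}).
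\begin{itemize}
\item If $a\in C_b^\infty$, then $\Op(a)$ is bounded on $L^2$. An operator
$\Psi_m$ is bounded from $\la x\ra^sL^2$ to $\la x\ra^{s+m}L^2$. Real symbols
give symmetric operators.
\item If $a$ and all its derivatives are $\CO(\la x\ra^m)$, then $\Op_1(a)$ is
continuous on the Schwartz space $\CS$.
\item If $a\in A_m$ and $b\in A_{m'}$, then
\begin{equation}\label{prod}
\Op(a)\Op(b)=\Op\Big(ab+\frac h{2i}\{a,b\}\Big)+h^2\Psi_{m+m'-2}.
\end{equation}
\item If two symbols in these classes have disjoint supports, and one of them
is compactly supported in $x$, the product of the operators is $\CO(h^\infty)$
between any two spaces $\la x\ra^sL^2$.
\end{itemize}

\section{Statement of the result.}

Let $P=-\frac{h^2}2\Delta+V(x)$ and $p(x,\xi)=\frac12\xi^2+V(x)$. We write
$\Hp=\xi\cdot\partial_x-\nabla V\cdot\partial_\xi$ and $\Phi^t=\exp(t\Hp)$,
and we denote by $X(t,\xi)$ the position component of $\Phi^t(0,\xi)$. The
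hypotheses are those of \cite{Bo}.

\begin{itemize}
\item[\bf(H1)] $V\in C^\infty(\R^n;\R)$ and, for some $\rho>0$,
$|\partial^\alpha V(x)|\le C_\alpha\la x\ra^{-\rho-|\alpha|}$ for all $\alpha$.
\item[\bf(H2)] $E_0>0$, and no trajectory in $p^{-1}(E_0)$ is bounded for
$t\in\R$.
\item[\bf(H3)] $V(0)<E_0$.
\end{itemize}
The momenta emitted by the source form the sphere
\[
\Sigma=\{\xi;\ \lambda(\xi)=0\},\qquad\text{where }
\lambda(\xi)=\tfrac12\xi^2+V(0)-E_0 .
\]
We write $\mes_{n-1}$ for surface measure (counting measure if $n=1$).
\begin{itemize}
\item[\bf(H4)]
$\mes_{n-1}\{\xi\in\Sigma;\ X(t,\xi)=0\text{ for some }t>0\}=0$.
\end{itemize}
We call $F$ a \emph{profile} if $\la x\ra^NF\in L^2$ for all $N$, that is, if
$\widehat F$ belongs to every Sobolev space.
\begin{itemize}
\item[\bf(H5)] $S$ is a profile.
\item[\bf(H6)] $E=E_0+hE_1+o(h)$ and $\im E\ge0$.
\end{itemize}

We use the non-trapping estimate of Robert and Tamura \cite{RT1} (see
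\cite{GM} for a short proof). Under (H1) and (H2), for $h$ small, $\re\zeta$
in a fixed neighbourhood of $E_0$ and $0<\im\zeta<1$,
\begin{equation}\label{res}
\big\|\la x\ra^{-1}(P-\zeta)^{-1}\la x\ra^{-1}\big\|\le Ch^{-1},
\end{equation}
and this operator has a norm limit as $\im\zeta\to0$. The outgoing solution
$u_h=(P-(E+i0))^{-1}S_h$ is therefore well defined, and
\begin{equation}\label{apriori}
\la x\ra^{-1}u_h=\CO(h^{-1}).
\end{equation}
To a profile $F$ we attach the following finite measure on $\Sigma$:
\[
d\nu_F=(2\pi)^{1-n}|\widehat F(\xi)|^2\,\delta(\lambda(\xi))
=(2\pi)^{1-n}|\widehat F(\xi)|^2\,\frac{d\mes_{n-1}(\xi)}{|\xi|}.
\]

\begin{theo}[Bony {\cite[Th\'eor\`eme 2.1]{Bo}}]\label{main}
Assume {\rm(H1)--(H6)}. There is a positive Radon measure $\mu$ on $\R^{2n}$
such that
\begin{equation}\label{limit}
\lim_{h\to0}h\la\Op(q)u_h,u_h\ra=\la q,\mu\ra
\qquad\text{for all }q\in C_0^\infty(\R^{2n}).
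\end{equation}
It is the only Radon measure with the following three properties:
\begin{itemize}
\item[i)] $\supp\mu\subset p^{-1}(E_0)$;
\item[ii)] $\mu=0$ in $\{|x|>R,\ \cos(x,\xi)<-1/2\}$ for $R$ large enough;
\item[iii)] $(\Hp+2\im E_1)\mu=(2\pi)^{1-n}|\widehat S(\xi)|^2\,
\delta(x)\,\delta\big(\tfrac12\xi^2+V(0)-E_0\big)$.
\end{itemize}
Explicitly,
\begin{equation}\label{mu}
\la q,\mu\ra=\int_0^\infty\!\!\int_\Sigma
e^{-2t\im E_1}q(\Phi^t(0,\xi))\,d\nu_S(\xi)\,dt .
\end{equation}
\end{theo}

\begin{rema}
The constant $(2\pi)^{1-n}$ corresponds to the unnormalized Fourier transform,
which is also the one used in the computations of \cite{Bo}. That paper proves
in addition that $u_h$ is microlocally a sum of Lagrangian distributions away
from $x=0$. We neither use nor recover this description.
\end{rema}

The proof occupies the next section. Hypothesis (H4) enters only in the last
paragraph of the proof of Proposition \ref{finite}.

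\section{Proof of Theorem \ref{main}.}

Put $z=(E-E_0)/h$, so that $\im z\ge0$ and $z\to E_1$. Let
$U(t)=e^{-it(P-E_0)/h}$. Then $e^{-it(P-E)/h}=e^{itz}U(t)$ is a contraction
for $t\ge0$. For a profile $F$ and $T>0$, set
\[
W_TF=\frac i{\sqrt h}\int_0^Te^{-it(P-E)/h}F_h\,dt .
\]
We show that $\sqrt h\,u_h$ can be replaced by $W_TS$ for a fixed large $T$,
and we compute the measure of $W_TS$. For a symbol $a$, we write
$a^t=a\circ\Phi^t$.

\subsection{Quantum and classical evolution.}

In the Weyl calculus,
\begin{equation}\label{comm}
\frac ih[P,\Op(a)]=\Op(\Hp a)+h^2\Op(r),
\end{equation}
where only $V$ contributes to $r$. The symbol $r$ is bounded in $A_{m-3}$ if
$a\in A_m$, and in $C_b^\infty$ if $a\in C_b^\infty$. In the latter case $a^t$
stays bounded in $C_b^\infty$ for bounded $t$, because the derivatives of the
vector field $\Hp$ are bounded. By \eqref{comm}, the derivative of
$U(t)\Op(a^t)U(-t)$ is then $\CO(h^2)$. This is Egorov's theorem:
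\begin{equation}\label{egorov}
U(-t)\Op(a)U(t)=\Op(a^t)+\CO(h^2).
\end{equation}
Note that \eqref{egorov} is uniform for $0<h\le1$, for bounded $t$, and for
$a$ \emph{and $V$} in bounded subsets of $C_b^\infty$.

We also recall the usual consequence of (H2).

\begin{lemm}\label{escape}
Uniformly for the trajectories $(x(t),\xi(t))$ which start in a compact subset
of $p^{-1}(E_0)$, we have $|x|\to\infty$, $x\cdot\xi\to\pm\infty$ and
$\cos(x,\xi)\to\pm1$ as $t\to\pm\infty$.
\end{lemm}

\begin{proof}
By time reversal, it is enough to consider $t\to+\infty$. We have
\begin{equation}\label{virial}
\frac{d^2}{dt^2}\frac{|x|^2}2=\frac d{dt}(x\cdot\xi)
=2E_0-2V-x\cdot\nabla V=2E_0+\CO(\la x\ra^{-\rho}),
\end{equation}
which exceeds $E_0$ for $|x|\ge R_0$, say. Hence the relatively open subset
$\{|x|>R_0,\ x\cdot\xi>0\}$ of $p^{-1}(E_0)$ is forward invariant, and
$|x(t)|^2\ge E_0t^2$ for the trajectories which start there. Every trajectory
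enters this set. Otherwise it would be bounded for $t\ge0$, and its limit set
would contain a trajectory excluded by (H2). By compactness the entrance times
are bounded, so $|x|\to\infty$ uniformly. Integrating \eqref{virial} now gives
$x\cdot\xi\sim2E_0t$ and $|x|^2\sim2E_0t^2$, while $|\xi|^2\to2E_0$.
\end{proof}

\subsection{Localization near the energy surface.}

\begin{lemm}\label{loc}
If $F$ is a profile and $\widehat F=0$ near $\Sigma$, then $W_TF=\CO(\sqrt h)$.
\end{lemm}

\begin{proof}
Write $F=\lambda(D)G$, where $G\in H^2$ is a profile. Since
$|V(x)-V(0)|\le C|x|$, we have $F_h=(P-E)G_h+\CO(h)$. Therefore
$W_TF=\sqrt h\,(1-e^{-iT(P-E)/h})G_h+\CO(\sqrt h)$.
\end{proof}

\subsection{Control of large times.}

In this subsection we may suppose that $\im E>0$. Indeed, the estimates below
hold uniformly when $E$ is replaced by $E+i\delta$ with $0<\delta\le h$, and
we can let $\delta\to0$ at fixed $h$. When $\im E>0$, commuting the resolvent
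with the $x_j$ shows that $\la x\ra^Nu_h\in H^2$ for all $N$. This justifies
the computations which follow.

\begin{lemm}\label{incoming}
There is $M>0$ such that $\Op(a)u_h=\CO(1)$ for every
$a\in C_0^\infty(\R^{2n})$ with $x\cdot\xi<-M$ on $\supp a\cap p^{-1}(E_0)$.
\end{lemm}

\begin{proof}
Take a real $f\in C_0^\infty(]0,+\infty[)$ with $f(E_0)=1$. Let
$g(s)=e^{-1/s}$ for $s>0$ and $g(s)=0$ for $s\le0$. Set
\[
\omega=-\frac{x\cdot\xi}{|x|},\qquad \sigma=\omega-\frac M{|x|},\qquad
b=|x|^{1/2}f(p)g(\sigma).
\]
On $\supp b$ we have $0\le\sigma\le\omega\le|\xi|\le C$ and $|x|\ge M/C$. For
$M$ large it follows that $|\xi|\ge1/C$ there, with $C$ independent of $M$.
From $\Hp|x|=-\omega$ and $|x|\Hp\sigma=\omega\sigma-\xi^2+x\cdot\nabla V$ we
get
\[
\Hp b^2=-f(p)^2\,\frac{g(\sigma)^2}{\sigma^2}\,\gamma,\qquad
\gamma=\omega\sigma^2+2(\xi^2-\omega\sigma)-2x\cdot\nabla V .
\]
On $\supp b$, we have $\gamma\ge\sigma^3+2|\xi|(|\xi|-\sigma)-\CO(M^{-\rho})$.
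This is bounded below by a positive constant once $M$ is fixed large enough.
Thus
\[
\Hp b^2=-\kappa^2,\qquad b\in A_{1/2},\qquad
\kappa=f(p)\,\sigma^{-1}g(\sigma)\sqrt\gamma\in A_0,
\]
and $\kappa\ne0$ on $p^{-1}(E_0)\cap\{x\cdot\xi<-M\}$.

Let $B=\Op(b)$. By \eqref{prod}, $B^2=\Op(b^2)+h^2\Psi_{-1}$ and
$\Op(\kappa)^2=\Op(\kappa^2)+h^2\Psi_{-2}$. Since $\Hp$ maps $A_m$ into
$A_{m-1}$, \eqref{comm} gives
\[
\frac ih[P,B^2]=-\Op(\kappa)^2+h^2\Psi_{-2}.
\]
On the other hand, the equation $Pu_h=Eu_h+S_h$ gives
\[
\frac ih\la[P,B^2]u_h,u_h\ra
=\frac2h\im E\,\|Bu_h\|^2+\frac2h\im\la B^2S_h,u_h\ra .
\]
As $\im E>0$, we deduce that
\[
\|\Op(\kappa)u_h\|^2\le\frac2h|\la B^2S_h,u_h\ra|
+Ch^2\|\la x\ra^{-1}u_h\|^2 .
\]
The symbol $b$ vanishes near $x=0$, and $S_h$ is $\CO(h^\infty)$ in every
weighted $L^2$ norm outside any neighbourhood of $0$. Hence
$\la x\ra B^2S_h=\CO(h^\infty)$, and \eqref{apriori} yields
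$\Op(\kappa)u_h=\CO(1)$.

Finally, $\kappa^2+(p-E_0)^2>0$ on $\supp a$, so that
$a=a_1\kappa+a_2(p-E_0)$ with $a_1,a_2\in C_0^\infty$. Then
\[
\Op(a)u_h=\Op(a_1)\Op(\kappa)u_h+\Op(a_2)S_h+h\Psi_{-1}u_h=\CO(1).\qedhere
\]
\end{proof}

\begin{prop}\label{large}
If $q\in C_0^\infty(\R^{2n})$ and $T$ is large enough, then
$\Op(q)(\sqrt h\,u_h-W_TS)=\CO(\sqrt h)$.
\end{prop}

\begin{proof}
By \eqref{comm}, followed by \eqref{apriori} and \eqref{egorov}, we have for
$0\le t\le T$
\begin{align*}
\frac d{dt}\,e^{-it(P-E)/h}\Op(q^t)u_h
&=e^{-it(P-E)/h}\Big(-\frac ih\Op(q^t)S_h+h^2\Psi_{-1}u_h\Big)\\
&=-\frac ih\Op(q)e^{-it(P-E)/h}S_h+\CO(h).
\end{align*}
Integration over $[0,T]$ gives
\[
\Op(q)\big(u_h-h^{-1/2}W_TS\big)=e^{-iT(P-E)/h}\Op(q^T)u_h+\CO(h).
\]
Since $\supp q^T=\Phi^{-T}(\supp q)$, Lemma \ref{escape} shows that Lemma
\ref{incoming} applies to $a=q^T$ for $T$ large.
\end{proof}

\subsection{Control of small and intermediate times.}\label{s:small}

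\begin{lemm}\label{profile}
Let $F\in\CS$. Uniformly for $0<h\le1$ and for $a$ in a bounded subset of
$C_b^\infty(\R^{2n})$,
\begin{itemize}
\item[a)] $|x|^2\Op(a)F_h=\CO(h^2)$;
\item[b)] $\Op(a)F_h=(a(0,D)F)_h+\CO(h)$;
\item[c)] $\Op(a)F_h=\CO(h^2)$ if $a$ vanishes near
$\{0\}\times\supp\widehat F$.
\end{itemize}
\end{lemm}

\begin{proof}
The change of variables $x=hy$ gives $\Op_h(a)F_h=(\Op_1(a(hy,\xi))F)_h$. The
function $\Op_1(a(hy,\xi))F$ stays bounded in $\CS$, which proves a). Next,
\[
a(hy,\xi)=a(0,\xi)+h\,y\cdot\partial_xa(0,\xi)+h^2r(y,\xi),
\]
where $r$ and its derivatives are uniformly $\CO(\la y\ra^2)$. This proves b).
The quantizations of the first two terms act on $\widehat F$ as differential
operators. In case c) their coefficients vanish near $\supp\widehat F$, so
only the last term remains.
\end{proof}

The mean velocity $Y(t,\xi)=X(t,\xi)/t$ extends continuously to $t=0$, and
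\begin{equation}\label{Y}
|Y(t,\xi)-\xi|\le t\,\|\nabla V\|_\infty .
\end{equation}
Consider the open set
\[
\Omega_T=\{\xi\in\R^n;\ Y(t,\xi)\ne0\text{ for all }t\in[0,T]\}.
\]
It consists of the $\xi\ne0$ whose ray does not return to the origin during
$]0,T]$. The next lemma is the main estimate of the paper.

\begin{lemm}\label{decay}
Let $\widehat F\in C_0^\infty(\Omega_T)$. Uniformly for $0<t\le T$ and for $a$
in a bounded subset of $C_b^\infty(\R^{2n})$,
\[
|\la U(t)F_h,\Op(a)F_h\ra|\le C\la t/h\ra^{-2}.
\]
\end{lemm}

\begin{proof}
The left side is bounded, so we may suppose that $\hbar:=h/t\le1$. Choose
$c>0$ such that $|Y|\ge3c$ on $[0,T]\times\supp\widehat F$. Let
$\chi\in C_0^\infty(\{|y|<2c\};[0,1])$ be equal to $1$ for $|y|\le c$. By
Lemma \ref{profile} a), $(1-\chi(x/t))\Op(a)F_h=\CO(\hbar^2)$. It is therefore
enough to prove that
\begin{equation}\label{velocity}
\chi(x/t)U(t)F_h=\CO(\hbar^2).
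\end{equation}

The unitary change of variables $x=ty$ turns $F_h$ into $F_\hbar$, and $tP/h$
into $\widetilde P/\hbar$, where
\[
\widetilde P=-\frac{\hbar^2}2\Delta_y+V(ty).
\]
The potentials $V(t\,\cdot)$, $0<t\le T$, form a bounded subset of
$C_b^\infty$. We can thus apply \eqref{egorov} to $\widetilde P$, at time $1$
and with parameter $\hbar$, uniformly in $t$:
\[
\|\chi(x/t)U(t)F_h\|=\|\chi\,e^{-i\widetilde P/\hbar}F_\hbar\|
=\|\Op_\hbar(\widetilde\chi)F_\hbar\|+\CO(\hbar^2).
\]
Here $\widetilde\chi$, which is bounded in $C_b^\infty$, is the composition of
$\chi$ with the position at time $1$ for the classical flow of $\widetilde P$.
The trajectory of that flow issued from $(0,\xi)$ is $y(s)=X(ts,\xi)/t$, so
$y(1)=Y(t,\xi)$. Hence $\widetilde\chi$ vanishes near
$\{0\}\times\supp\widehat F$, and Lemma \ref{profile} c), with $\hbar$ in
place of $h$, gives \eqref{velocity}.
\end{proof}

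\subsection{Computation when no ray returns.}

\begin{lemm}\label{good}
If $\widehat F\in C_0^\infty(\Omega_T)$ and $q\in C_b^\infty(\R^{2n})$ is
real, then
\begin{equation}\label{muT}
\lim_{h\to0}\la\Op(q)W_TF,W_TF\ra
=\int_0^T\!\!\int_\Sigma e^{-2t\im E_1}q^t(0,\xi)\,d\nu_F(\xi)\,dt .
\end{equation}
\end{lemm}

\begin{proof}
By definition,
\[
\la\Op(q)W_TF,W_TF\ra=\frac1h\int_0^T\!\!\int_0^T
e^{it'z-it\bar z}\la U(t')F_h,\Op(q)U(t)F_h\ra\,dt'\,dt .
\]
Exchanging $t$ and $t'$ conjugates the integrand. We may therefore take twice
the real part of the integral over $t'>t$. Setting $t'=t+hs$ and using
\eqref{egorov}, we obtain
\begin{equation}\label{double}
2\re\int_0^Te^{-2t\im z}\int_0^{(T-t)/h}
e^{ihsz}\la U(hs)F_h,\Op(q^t)F_h\ra\,ds\,dt+\CO(h).
\end{equation}
By Lemma \ref{decay}, the integrand is bounded by $C\la s\ra^{-2}$.

Now fix $s$ and $t$. Since $|V(hy)-V(0)|\le Ch|y|$, Duhamel's formula gives
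\[
U(hs)F_h=\big(e^{-is(\lambda(D)+V(hy)-V(0))}F\big)_h
=\big(e^{-is\lambda(D)}F\big)_h+\CO(h).
\]
Together with Lemma \ref{profile} b), this shows that
\[
\la U(hs)F_h,\Op(q^t)F_h\ra\longrightarrow
\frac1{(2\pi)^n}\int e^{-is\lambda(\xi)}q^t(0,\xi)|\widehat F(\xi)|^2\,d\xi
=\widehat{\varphi_t}(s),
\]
where
\[
\varphi_t(\ell)=\frac1{(2\pi)^n}\int_{\lambda(\xi)=\ell}
q^t(0,\xi)|\widehat F(\xi)|^2\,\frac{d\mes_{n-1}(\xi)}{|\xi|}.
\]
The function $\varphi_t$ is real, and it belongs to $C_0^\infty(\R)$ because
$0\notin\supp\widehat F$. By Fourier inversion,
\[
2\re\int_0^\infty\widehat{\varphi_t}(s)\,ds=\int_\R\widehat{\varphi_t}(s)\,ds
=2\pi\varphi_t(0)=\int_\Sigma q^t(0,\xi)\,d\nu_F(\xi).
\]
The lemma follows by dominated convergence in \eqref{double}.
\end{proof}

\subsection{Convergence to a Wigner measure.}\label{s:conv}

\begin{prop}\label{finite}
Formula \eqref{muT} holds for $F=S$, for every $T>0$ and every real
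$q\in C_b^\infty(\R^{2n})$. In particular, $W_TS=\CO(1)$.
\end{prop}

\begin{proof}
We first show that every profile $F$ satisfies
\begin{equation}\label{bound}
\limsup_{h\to0}\|W_TF\|^2\le C_T\,\nu_F(\Sigma),
\end{equation}
with $C_T$ independent of $F$. By \eqref{Y}, there is an integer $N$ such that
$\Sigma\subset\Omega_\tau$ for $\tau=T/N$. Take
$\theta\in C_0^\infty(\Omega_\tau)$ equal to $1$ near $\Sigma$. Lemma
\ref{loc} applied to $(1-\theta(D))F$, and Lemma \ref{good} applied to
$\theta(D)F$ with $q=1$, give $\limsup\|W_\tau F\|^2\le\tau\nu_F(\Sigma)$.
Moreover
\[
W_TF=\sum_{k=0}^{N-1}e^{-ik\tau(P-E)/h}\,W_\tau F ,
\]
so $\|W_TF\|\le N\|W_\tau F\|$. This proves \eqref{bound}.

Now choose $\theta_j\in C_0^\infty(\Omega_T;[0,1])$ converging pointwise to
$1$ on $\Omega_T$, and put $S^{(j)}=\theta_j(D)S$. By (H4), $\theta_j\to1$
almost everywhere on $\Sigma$. Hence
\[
\varepsilon_j:=\nu_{S-S^{(j)}}(\Sigma)
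=\int_\Sigma(1-\theta_j)^2\,d\nu_S\longrightarrow0 .
\]
Applying \eqref{bound} to $S$, $S^{(j)}$ and $S-S^{(j)}$, we find
\[
\limsup_{h\to0}\big|\la\Op(q)W_TS,W_TS\ra
-\la\Op(q)W_TS^{(j)},W_TS^{(j)}\ra\big|\le C\sqrt{\varepsilon_j},
\]
with $C$ independent of $j$. Lemma \ref{good} gives \eqref{muT} for
$F=S^{(j)}$, with $d\nu_F=\theta_j^2\,d\nu_S$. It remains to let $j\to\infty$.
\end{proof}

We can now prove \eqref{limit}. By Lemma \ref{escape}, the set
$\Phi^t(\{0\}\times\Sigma)$ is disjoint from any given compact set for $t$
large. Thus \eqref{mu} defines a positive Radon measure $\mu$. By linearity,
we may take $q\in C_0^\infty(\R^{2n})$ real. Let
$\widetilde q\in C_0^\infty(\R^{2n})$ be real and equal to $1$ near $\supp q$,
and write $Q=\Op(q)$ and $\widetilde Q=\Op(\widetilde q)$. Fix $T$ so large
that Proposition \ref{large} applies to $\widetilde q$, and that $q^t=0$ on
$\{0\}\times\Sigma$ for $t\ge T$.

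The operator $Q-\widetilde QQ\widetilde Q$ is $\CO(h^\infty)$ between any two
weighted spaces. Using \eqref{apriori}, Proposition \ref{large} and
$W_TS=\CO(1)$, we get
\begin{align*}
h\la Qu_h,u_h\ra&=h\la Q\widetilde Qu_h,\widetilde Qu_h\ra+\CO(h^\infty)\\
&=\la Q\widetilde QW_TS,\widetilde QW_TS\ra+\CO(\sqrt h)
=\la QW_TS,W_TS\ra+\CO(\sqrt h).
\end{align*}
By Proposition \ref{finite}, this converges to $\la q,\mu\ra$.

\subsection{Characterization of the measure $\mu$.}

Property i) follows from \eqref{mu} and the conservation of $p$. By Lemma
\ref{escape}, the rays issued from $\{0\}\times\Sigma$ satisfy $\cos(x,\xi)>0$
after a fixed time, and before that time they stay in a bounded set. This
gives ii). For $q\in C_0^\infty(\R^{2n})$,
\[
\la(-\Hp+2\im E_1)q,\mu\ra
=-\int_\Sigma\int_0^\infty\partial_t\big(e^{-2t\im E_1}q^t(0,\xi)\big)
\,dt\,d\nu_S=\int_\Sigma q(0,\xi)\,d\nu_S ,
\]
which is iii).

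Finally, let $\mu'$ be the difference of two Radon measures satisfying
i)--iii), and let $q\in C_0^\infty(\R^{2n})$. By iii),
\[
\frac d{dt}\Big(e^{-2t\im E_1}\la q^t,\mu'\ra\Big)
=e^{-2t\im E_1}\la(\Hp-2\im E_1)q^t,\mu'\ra=0 .
\]
For $t$ large, Lemma \ref{escape} shows that $\supp q^t\cap p^{-1}(E_0)$ lies
in the region of ii). Then $\la q^t,\mu'\ra=0$ by i) and ii), and hence
$\la q,\mu'\ra=0$. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BCKP} J.-D. Benamou, F. Castella, T. Katsaounis and B. Perthame,
\emph{High frequency limit of the Helmholtz equations},
Rev. Mat. Iberoamericana \textbf{18} (2002), 187--209.

\bibitem{Bo} J.-F. Bony,
\emph{Mesures limites pour l'\'equation de Helmholtz dans le cas non captif},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{18} (2009), 445--479;
arXiv:0707.0829.

\bibitem{Ca} F. Castella,
\emph{The radiation condition at infinity for the high-frequency Helmholtz
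equation with source term: a wave packet approach},
J. Funct. Anal. \textbf{223} (2005), 204--257.

\bibitem{CPR} F. Castella, B. Perthame and O. Runborg,
\emph{High frequency limit of the Helmholtz equation II: source on a general
smooth manifold},
Comm. Partial Differential Equations \textbf{27} (2002), 607--651.

\bibitem{DG} J. J. Duistermaat and V. Guillemin,
\emph{The spectrum of positive elliptic operators and periodic
bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

\bibitem{GM} C. G\'erard and A. Martinez,
\emph{Principe d'absorption limite pour des op\'erateurs de Schr\"odinger \`a
longue port\'ee},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 121--123.

\bibitem{Ho} L. H\"ormander,
\emph{The analysis of linear partial differential operators III},
Springer, 1985.

\bibitem{Iv} V. Ivrii, \emph{100 years of Weyl's law},
Bull. Math. Sci. \textbf{6} (2016), 379--452; arXiv:1608.03963.

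\bibitem{Me} R. Melrose,
\emph{Spectral and scattering theory for the Laplacian on asymptotically
Euclidian spaces}, in Spectral and scattering theory (Sanda, 1992),
Dekker, 1994, 85--130.

\bibitem{Na} S. Nakamura, \emph{Microlocal resolvent estimates, revisited},
arXiv:1602.03276.

\bibitem{RT1} D. Robert and H. Tamura,
\emph{Semi-classical estimates for resolvents and asymptotics for total
scattering cross-sections},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{46} (1987), 415--442.

\bibitem{RT2} D. Robert and H. Tamura,
\emph{Asymptotic behavior of scattering amplitudes in semi-classical and low
energy limits}, Ann. Inst. Fourier \textbf{39} (1989), 155--192.

\bibitem{Ro1} J. Royer,
\emph{Semiclassical measure for the solution of the dissipative Helmholtz
equation}, J. Differential Equations \textbf{249} (2010), 2703--2756;
arXiv:0911.4362.

\bibitem{Ro2} J. Royer,
\emph{Uniform resolvent estimates for a non-dissipative Helmholtz equation},
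Bull. Soc. Math. France \textbf{142} (2014), 591--633.

\bibitem{Ro3} J. Royer,
\emph{Semiclassical measure for the solution of the Helmholtz equation with an
unbounded source}, Asymptot. Anal. \textbf{91} (2015), 11--32.

\bibitem{SZ} C. Sogge and S. Zelditch,
\emph{Riemannian manifolds with maximal eigenfunction growth},
Duke Math. J. \textbf{114} (2002), 387--437.

\bibitem{VZ} A. Vasy and M. Zworski,
\emph{Semiclassical estimates in asymptotically Euclidean scattering},
Comm. Math. Phys. \textbf{212} (2000), 205--217.

\bibitem{Ve} S. Verdasco,
\emph{High-energy eigenfunctions of point-perturbations of the Laplacian},
arXiv:2601.19705.

\bibitem{Wa} X. P. Wang,
\emph{Microlocal estimates of the stationary Schr\"odinger equation in
semi-classical limit},
S\'emin. Congr. \textbf{15}, Soc. Math. France, 2007, 265--308.

\bibitem{WZ} X. P. Wang and P. Zhang,
\emph{High-frequency limit of the Helmholtz equation with variable refraction
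index}, J. Funct. Anal. \textbf{230} (2006), 116--168.

\bibitem{Zw} M. Zworski, \emph{Semiclassical analysis},
Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
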